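\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ov}{\overline}
\title{Non-uniruled abelian fibrations in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

1. \emph{Introduction.}

Let $S$ be a noetherian integral scheme with function field $K$. By an \emph{abelian fibration} we mean a proper morphism $f:X\to S$, with $X$ a normal integral algebraic space, whose generic fiber $X_K$ is a torsor under an abelian variety $A$ of dimension $g\geq1$. It is \emph{almost non-degenerate} if the groupoid $A\times X_K\rightrightarrows X_K$ extends to an $S$-groupoid $X_1\rightrightarrows X$ whose source map is an abelian algebraic space, with the unit as zero section. Then $X$ is an abelian torsor over the quotient stack.

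This notion is due to Zong \cite{Z}, who proposed the principle that an abelian fibration with no uniruled vertical divisor is almost non-degenerate. He treats two cases. In \cite[4.10]{Z}, the base is a discrete valuation ring, $X$ is regular or geometrically factorial of equal characteristic, and the multiplicity of the closed fiber is prime to the residue characteristic. In \cite[5.10]{Z}, the base is arbitrary, and $X$ is pure, geometrically para-factorial and of residue characteristics zero. We determine how far the principle goes.

--- \emph{It holds for every pure $X$, in particular for every regular $X$, if at each closed point of $S$ the residue characteristic is zero, or $S$ has dimension one, or the reductions of $A$ have $p$-rank $\geq g-1$} (5.1). Neither tameness nor para-factoriality is needed.

--- \emph{It is false in every characteristic $p>0$ and in mixed characteristic.} Every isogeny class of $p$-rank $\leq g-2$ gives a counterexample with smooth total space over the affine plane (7.1). So the bounds on the dimension and on the $p$-rank are both optimal.

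--- \emph{If $X$ is a scheme, purity can be dropped as well}, at the cost of an explicit finite cover which is \'etale in codimension one. Over an excellent base, and with no condition on the $p$-rank, the fibration becomes almost non-degenerate after this cover and a modification of the base (6.1).

We also answer the question \cite[5.12]{Z}, in (3.3). Properness of $f$ is not assumed in \cite[5.10]{Z}, but some such hypothesis is needed there too: remove a closed point from the product of $\mathbf A^2$ and an elliptic curve.

The closest later work known to us is that of Koll\'ar \cite{Ko}, who gives regularity criteria for birational actions of a given smooth group scheme on projective models, and of Kim \cite{Ki}, who classifies the fibers of certain minimal abelian fibrations over Dedekind schemes of characteristic zero. Here the group has first to be constructed. The argument for (5.3) follows Grothendieck \cite[\S4]{Gr} and Oort \cite{Oo}; see also \cite[6.8]{KP}. The abelian varieties in \S7 are of the kind found by Moret-Bailly \cite{MB} and by Raynaud, Ogus and Gabber \cite[\S6]{dJO}, \cite{VZ}, and Moret-Bailly families of $p$-rank $\leq g-2$ appear in \cite[6.4]{Hy}. What we add there is that a suitable torsor has a regular flat model.

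After the preliminaries of \S2, we give in \S3 a criterion for almost non-degeneracy, and we verify it in codimension one in \S4. The three results above occupy \S\S5--7.

\medskip
2. \emph{Valuations and rational maps.}

Write $F$ for the function field of $X$, $\ov K$ for an algebraic closure of $K$, and $\ov F=F\otimes_K\ov K$. We use the following four facts.

(F1) \emph{Over a noetherian normal integral base, a homomorphism between the generic fibers of two abelian schemes extends uniquely} \cite[I.2.7]{FC}. By \'etale descent the same is true for algebraic spaces.

(F2) \emph{Let $w$ be a discrete valuation of $K$ and $\ell$ a prime invertible in $\cO_w$. Then $A$ has good (resp.\ potentially good) reduction at $w$ if and only if inertia acts on $T_\ell A$ trivially (resp.\ through a finite group)} \cite{ST}. An automorphism of $T_\ell A$ of finite order which is trivial modulo $\ell^2$ is trivial. So potentially good reduction becomes good over $K(A[\ell^2])$.

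(F3) (Raynaud's uniformization \cite[\S1]{BL}.) \emph{Over any sufficiently large finite extension $K_1$ of the completion of $K$ at $w$, there are an extension $\widetilde A$ of an abelian variety $C$ with good reduction by $\mathbf G_m^r$, and a lattice $\Lambda\subset\widetilde A(K_1)$ of rank $r$, such that $A(\Omega)=\widetilde A(\Omega)/\Lambda$ functorially in the complete valued extension $\Omega/K_1$. The valuation induces a homomorphism $\widetilde A(\Omega)\to\mathbf R^r$, which embeds $\Lambda$ as a lattice, and hence}
\[\trop:A(\Omega)\to\mathbf R^r/\Lambda.\]
If $r=0$, the reduction is potentially good. If $r>0$, the $\ell$-power roots of elements of $\Lambda$ show that $\trop(A[\ell^\infty])$ is infinite.

(F4) \emph{Let $R$ be a regular local ring of dimension $d\geq2$ with residue field $k$. Let $v$ be a valuation of its fraction field which dominates $R$, with $k(v)/k$ of transcendence degree $d-1$. Then $k(v)=E_0(t)$, where $E_0\supset k$ and $t$ is transcendental over $E_0$} \cite[Prop.~3]{Ab}.

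A finitely generated extension $E/k$ is \emph{uniruled} if some finite extension of $E$ has the form $E_0(t)$, with $E_0\supset k$ and $t$ transcendental over $E_0$. Non-uniruledness is preserved when $E$ is replaced by a finite extension, or $k$ by a larger subfield of $E$.

{\bf Lemma 2.1.} --- \emph{Let $Y$ be proper and smooth over a discrete valuation ring $\cO_w$, with geometrically connected fibers of dimension $g$. Let $v$ be a valuation of its function field which dominates $\cO_w$, with $k(v)/k(w)$ non-uniruled of transcendence degree $g$. Then $\cO_v$ is the local ring of $Y$ at the generic point of the closed fiber.}

\begin{proof} If the center $y$ of $v$ has codimension $d$, then $k(v)/k(y)$ has transcendence degree $d-1$. By (F4), $d=1$. \end{proof}

A \emph{vertical point} of $X$ is a point $x$ of codimension one outside $X_K$. It has a neighborhood which is a scheme, and so defines a discrete valuation $v_x$ of $F$. Let $w_x$ be the restriction of $v_x$ to $K$. The ring $\cO_{X,x}$ is essentially of finite type over $\cO_{w_x}$. By the dimension formula, $k(x)/k(w_x)$ has transcendence degree $g$.

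Suppose that $A$ has potentially good reduction at a discrete valuation $w$, and extend $w$ to $\ov K$. Over a large finite extension $K'$ of $K$, a rational point identifies $X_{K'}$ with the generic fiber of an abelian scheme. The generic point of its closed fiber defines a valuation of $FK'$, which does not depend on the rational point. In the limit we get a valuation of $\ov F$, invariant under translation by $A(\ov K)$. We call the valuations so obtained \emph{homogeneous}.

{\bf Definition 2.2.} --- \emph{A vertical point $x$ is non-uniruled if $k(x)/k(w_x)$ is. It is homogeneous if all extensions of $v_x$ to $\ov F$ are homogeneous. The fibration $f$ is non-uniruled (resp.\ homogeneous in codimension one) if all its vertical points are non-uniruled (resp.\ homogeneous).}

Since $k(f(x))\subset k(w_x)$, the point $x$ is non-uniruled as soon as the geometric fiber of $f$ at $f(x)$ has no uniruled component. This is the hypothesis made in \cite{Z}.

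{\bf Lemma 2.3.} --- \emph{Let $\iota:Y'\to Y$ be a flat morphism of noetherian integral algebraic spaces over $S$, and $\mu:Y\dashrightarrow X$ an $S$-rational map. If $\mu\iota$ is defined at $y'$, then $\mu$ is defined at $\iota(y')$.}

\begin{proof} The map $\mu$ is defined at $y$ if and only if its closed graph becomes isomorphic to the base over the strict localization of $Y$ at $y$. The closed graph commutes with flat base change, and being an isomorphism descends along faithfully flat maps. \end{proof}

The next lemma is a variant of Weil's extension argument \cite[4.4/1]{BLR}.

{\bf Lemma 2.4.} --- \emph{Let $Y\to X$ be smooth of finite type, with $Y$ integral, and let $e$ be a section. Let $\mu:Y\dashrightarrow X$ be an $S$-rational map which is defined at $e(x)$ for every $x$ of codimension $\leq1$ and satisfies $\mu e=\mathrm{id}$. Then $\mu$ is defined along $e(X)$.}

\begin{proof} Let $Z=\Spec R$ be a strict localization of $X$. Factor $Z\to X$ through an affine scheme $W$ \'etale over $X$. Let $U\subset Z$ be the inverse image under $e$ of the domain of $\mu$. By normality $\Gamma(U,\cO)=R$.

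Completing along $e$ gives a flat morphism $\iota:\widehat Y=\Spec R[[t_1,\dots,t_d]]\to Y$. Let $U_n$ be the $n$-th infinitesimal neighborhood of $U$ in $\widehat Y$. As $W\to X$ is \'etale, $\mu\iota|U_n$ has a unique lift to $W$ extending $U\to W$. Since $\Gamma(U_n,\cO)=R[t]/(t)^{n+1}$, these lifts define an $S$-morphism $\widehat Y\to W\to X$.

This morphism agrees with $\mu\iota$ on every $U_n$. As $X$ is separated over $S$, Krull's intersection theorem shows that the two agree near $U$, and hence as rational maps. So $\mu\iota$ is everywhere defined, and (2.3) applies. \end{proof}

\medskip
3. \emph{Almost non-degenerate fibrations and their cokernels.}

Suppose that $A_F$ extends to an abelian algebraic space $\pi:\cB\to X$, with zero section $e$. By (F1), $\cB$ is unique and $\cB_K=A\times X_K$. The action of $A$ thus defines a rational map $\mu:\cB\dashrightarrow X$.

{\bf Proposition 3.1.} --- \emph{The fibration $f$ is almost non-degenerate if and only if $\cB$ exists and $\mu$ is defined at $e(x)$ for every vertical point $x$. The groupoid is then unique.}

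\begin{proof} Necessity and uniqueness are clear. Conversely, let $U\subset\cB$ be the domain of $\mu$. It contains $e(X)$ by (2.4). As $U$ is normal, the identity of $A$ extends to an isomorphism $\theta:\pi^*\cB\to\mu^*\cB$ over $U$. For a point $a$ of $U$, write $\theta_a:\cB_{\pi(a)}\to\cB_{\mu(a)}$ for its fiber.

On the generic fiber, $\mu(a+b)=\mu(\theta_a(b))$. The addition map $U\times_X\cB\to\cB$ is smooth. So (2.3) gives, for field-valued points,
\[a\in U\ \text{ and }\ \theta_a(b)\in U\quad\Longrightarrow\quad a+b\in U.\tag{1}\]

--- \emph{One has $U=\cB$ }:

Let $c$ be a geometric point of $\cB$ and $B=\cB_{\pi(c)}$. The trace of $U$ on $B$ is open and contains $0$. Choose the spectrum $\Delta$ of a discrete valuation ring and a morphism $a:\Delta\to B$ which sends the closed point to $c$ and the generic point $\eta$ into $U$. Since $f$ is proper, we may assume after extending $\Delta$ that $\mu(a_\eta)$ extends to $y:\Delta\to X$.

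By (F1), $\theta_{a_\eta}$ extends to an isomorphism $B_\Delta\to y^*\cB$. The section $c-a$ of $B_\Delta$ thereby gives a morphism $\Delta\to\cB$. This morphism sends the closed point into $e(X)$, so it factors through $U$. Hence $\theta_{a_\eta}(c-a_\eta)\in U$, and $c\in U$ by (1).

--- \emph{The groupoid }:

Take $\pi$ as source, $\mu$ as target and $e$ as unit. Define the composite of $a$ and $\theta_a(b)$ to be $a+b$, and the inverse of $a$ to be $\theta_a(-a)$. The spaces of composable arrows are integral and $S$-separated. So the axioms, which hold over $K$, hold everywhere. \end{proof}

{\bf Proposition 3.2.} --- \emph{Let $f$ be almost non-degenerate.}

\emph{a) The morphism $j=(\pi,\mu):\cB\to X\times_SX$ is finite. The orbit of each geometric point is a finite \'etale quotient of an abelian variety of dimension $g$, and $f$ is non-uniruled.}

\emph{b) The pair $(\pi,\mu)$ has a cokernel $T$ in the category of algebraic spaces, compatible with flat base change. It is normal, and proper and birational over $S$.}

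\emph{c) One has $T=S$ if $S$ is normal and the fibers of $f$ have dimension $g$. The same holds if $S$ is regular and $f$ maps vertical points to points of codimension one.}

\begin{proof} a) The morphism $j$ is proper. Its image is irreducible, and proper over the first factor with generic fiber of dimension $g$. So all fibers of the image, that is, all orbits, have dimension $\geq g$.

Let $x$ be a point with values in an algebraically closed field $\kappa$, with stabilizer $H$. The non-empty fibers of $\cB_x\to X_\kappa$ are $H$-torsors. Hence $H$ is finite, and so is $j$. The group $H$ acts freely on the variety $\cB_x$, and $\cB_x/H\to X_\kappa$ is a proper monomorphism, hence a closed immersion. The connected group $H^0$ acts by translations. So the orbit $\cB_x/H$ has the abelian variety $\cB_x/H^0$ as a finite \'etale cover. In particular it contains no rational curve.

Now let $x$ be vertical. The closure of $X_K$ in $X\times_S\Spec\cO_{w_x}$ is stable under the groupoid, because $\pi$ is flat. Its geometric closed fiber has dimension $g$, so the reduced components of this fiber are orbits. As $k(x)$ is the function field of a component of the closed fiber, $x$ is non-uniruled.

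b) By Keel--Mori \cite{KM}, a flat groupoid of finite type with $j$ finite has a cokernel $q:X\to T$ which is separated, of finite type, compatible with flat base change, and whose geometric points are the orbits. So $T$ is proper over $S$ and $T_K=\Spec K$. Since $\pi_*\cO_\cB=\cO_X$, every function on an invariant \'etale open is invariant. Thus $\cO_T=q_*\cO_X$, and $T$ is normal and integral.

c) In the first case each geometric fiber of $f$ contains finitely many orbits, so $T\to S$ is finite and birational. In the second case, a point of codimension one of $T$ is the image of a vertical point, namely the generic point of its fiber. It therefore lies over a point of codimension one of $S$, near which $T\to S$ is an isomorphism. By Gabber's theorem \cite[2.4]{Z}, a morphism of finite type from a normal scheme to a regular one is \'etale if it is so in codimension $\leq1$. Applied to \'etale charts of $T$, this shows that $T\to S$ is \'etale, hence an isomorphism. \end{proof}

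{\bf Remark 3.3.} --- Zong asks \cite[5.12]{Z} whether $T=S$ in the two cases of \cite[5.11]{Z}. In the first, $S$ is regular, and the answer is yes by (3.2)~c). In the second, $S$ is normal and satisfies the condition (W) of EGA IV 21.12.8, and the answer is no. Indeed, the complex affine threefold $S$ given by $xy=z^2-w^2-w^3$ is factorial by Nagata's criterion, so it satisfies (W). Its only singular point is a node, which has a small resolution $T\to S$ in algebraic spaces. The product of $T$ with an elliptic curve satisfies the hypotheses of \cite[5.10]{Z}, and its cokernel is $T$.

\medskip
4. \emph{Non-uniruled abelian fibrations in codimension one.}

{\bf Theorem 4.1.} --- \emph{Let $x$ be a vertical point and $\ell$ a prime invertible at $x$.}

\emph{a) If $x$ is non-uniruled, it is homogeneous.}

\emph{b) If $x$ is homogeneous, then $F(A[\ell^\infty])/F$ is unramified at $x$. So $A_F$ extends to an abelian scheme over $\cO_{X,x}$. Moreover $\mu$ is defined at $e(x)$.}

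Part a) is essentially \cite[4.1]{Z}, of which we give another proof. Part b) is what removes tameness. With (3.1) it gives:

{\bf Corollary 4.2.} --- \emph{An abelian fibration which is non-uniruled, or only homogeneous in codimension one, is almost non-degenerate if and only if $A_F$ extends to an abelian algebraic space over $X$.}

4.3. \emph{Proof of} (4.1). Write $v=v_x$ and $w=w_x$.

--- \emph{Proof of a) }:

Take $K_1$ as in (F3), so large that $X_{K_1}$ can be identified with $A_{K_1}$. Let $\Omega$ be a compositum of $K_1$ and the completion of $F$ at $v$. The generic point of $X$ gives a point $P\in A(\Omega)$, which we lift to $\widetilde P\in\widetilde A(\Omega)$. The point $P$ is rational over the closure of $K_1(\widetilde P)$ in $\Omega$. So this closure contains $F$ and equals $\Omega$.

The residue field of $K_1(\widetilde P)$ is therefore a finite extension of $k(x)$. It is non-uniruled and has transcendence degree $g$. It follows that $K_1(\widetilde P)$ is the function field of $\widetilde A$, which is birational to $C\times\mathbf P^r$. By (2.1) the residue field is the function field of $C_0\times\mathbf P^r$, where $C_0$ is the reduction of $C$. Hence $r=0$.

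So $A$ has potentially good reduction at $w$. Given an extension of $v$ to $\ov F$, apply (2.1) to its restriction to $FK'$, for every large finite extension $K'/K$. This shows that it is homogeneous.

--- \emph{A model of the valuation }:

Now let $x$ be homogeneous. Put $L=K(A[\ell^2])$. Let $v'$ be an extension of $v$ to $FL$, and $w'$ its restriction to $L$. By (F2), $A_L$ extends to an abelian scheme $\cA$ over $\cO_{w'}$. We construct a model of $X_L$ in the manner of Raynaud \cite{Ra}.

Let $L'/L$ be a finite Galois extension over which $X_K$ has a point, and $R'$ the integral closure of $\cO_{w'}$ in $L'$. Then $X_{L'}$ extends to a trivial $\cA_{R'}$-torsor $Y'$, independent of the point chosen. So $\mathrm{Gal}(L'/L)$ acts on $Y'$, commuting with $\cA$. Let $Y$ be the quotient. It is normal, and $\cA$ acts on it because quotients by finite groups commute with flat base change. Since $x$ is homogeneous, $\cO_{v'}=\cO_{Y,y}$, where $y$ is the generic point of the closed fiber of $Y$.

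--- \emph{The valuation $v'$ is unramified over $v$ }:

Let $P_1,\dots,P_m$ be the conjugates of a separable closed point of $X_K$. The morphism $\phi:X_K\to A$, $P\mapsto\sum(P-P_i)$, is defined over $K$. Over $L'$ it is multiplication by $m$ followed by a translation, so it extends to a finite surjection $Y'\to\cA_{R'}$. Hence $\phi^*$ embeds the function field of the closed fiber $\cA_0$ of $\cA$ in $k(v')$. This embedding is equivariant for the decomposition group of $v'$ in $\mathrm{Gal}(FL/F)=\mathrm{Gal}(L/K)$.

An element $\sigma$ of the inertia group of $v'$ acts trivially on $k(v')$, hence on $\cA_0$. The reduction map on $A[\ell^2](L)$ is injective and equivariant. So $\sigma$ fixes $A[\ell^2]$, and $\sigma=1$. Thus $\cO_{v'}$ is essentially \'etale over $\cO_v$. As $A$ has good reduction at $v'$, the first two assertions of b) follow from (F2).

--- \emph{The map $\mu$ is defined at $e(x)$ }:

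After the flat base change $\cO_v\to\cO_{v'}$, the map $\mu$ becomes the composite
\[\cA\times_{\cO_{w'}}\Spec\cO_{Y,y}\longrightarrow Y\dashrightarrow X.\]
The first arrow sends $e(y)$ to $y$, where the second is defined. Apply (2.3). \hfill$\square$

\medskip
5. \emph{Pure total spaces.}

We call $X$ \emph{pure} if its punctured strict localizations at points of codimension $\geq2$ are simply connected. A finite normal cover of a pure space is \'etale if it is so in codimension one. Regular spaces are pure (SGA 2 X 3.4).

Let $s\in S$. A \emph{good reduction of $A$ at $s$} is the closed fiber of an abelian scheme extending $A$ over a discrete valuation ring which contains and dominates $\cO_{S,s}$. We call $s$ \emph{rigid} if one of the following holds:

i) $k(s)$ has characteristic zero;

ii) $\dim\cO_{S,s}\leq1$;

iii) $k(s)$ has characteristic $p>0$, and every good reduction of $A$ at $s$ has $p$-rank $\geq g-1$.

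If $g=1$, every point is rigid. For a non-uniruled fibration of schemes, (6.1)~a) relates the good reductions at $s$ to the fiber $X_s$.

{\bf Theorem 5.1.} --- \emph{Let $f:X\to S$ be an abelian fibration. Assume that $X$ is pure and that the closed points of $S$ are rigid. Then $f$ is almost non-degenerate if and only if it is non-uniruled.}

{\bf Corollary 5.2.} --- \emph{Let $S$ be the spectrum of any discrete valuation ring. Assume that $X$ is regular and that the geometric closed fiber has no uniruled component. Then $f$ is almost non-degenerate, and the cokernel of its groupoid is $S$, compatibly with flat base change. The reduced geometric closed fiber is a finite \'etale quotient of an abelian variety, and the N\'eron model of $A$ acts on $X$.}

{\bf Proposition 5.3.} --- \emph{Let $Z$ be a strict localization of $X$ at a point above a rigid point $s$, let $E$ be its function field, and let $\ell$ be a prime invertible at $s$. If all points of $A[\ell^\infty]$ are rational over $E$, then $A_E$ extends to an abelian scheme over $Z$.}

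\begin{proof} We may assume $\dim Z>0$. Choose a polarization of $A$, and a level $\ell^2$ structure over $L=K(A[\ell^2])\subset E$. They define an $L$-point of a fine moduli scheme $M$, quasi-projective over $\mathbf Z[1/\ell]$ \cite[Ch.~7]{Mu}. Let $Z'\subset Z\times M$ be the closure of the resulting $E$-point. By (F2), $A_E$ has good reduction at each discrete valuation of $E$ centered on $Z$, and the polarization and level structure extend. So $Z'\to Z$ is proper and birational.

Let $k$ be the residue field of $Z$, and $c\in M_k$ a point of the closed fiber of $Z'$. It suffices to show that $c$ is closed. For then $Z'\to Z$ is finite, hence an isomorphism.

By blowing up and applying the Krull--Akizuki theorem, we find a discrete valuation ring $V$ of $E$ which dominates $\cO_{Z',c}$ and whose residue field $\kappa$ is finitely generated over $k$. The morphism $\Spec V\to M$ factors through $\Spec(V\cap L)$. In case ii) the residue field of $V\cap L$ is algebraic over $k(s)$, so $c$ is closed.

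In cases i) and iii), let $\kappa'$ be a compositum of $\kappa$ and $\ov k$, and let $B$ be the reduction of $A$ at $V$, extended to $\kappa'$. All points of $B[\ell^\infty]$ are rational over $\kappa'$. Let $\tau:(B_0)_{\kappa'}\to B$ be the $\kappa'/\ov k$-trace. It has finite kernel, and $B(\kappa')/\tau B_0(\ov k)$ is finitely generated by the Lang--N\'eron theorem \cite{Co}. So the image of $\tau$ contains the divisible group $B[\ell^\infty]$, and $\tau$ is an isogeny.

We claim that every finite subgroup scheme of $B_0$ over $\ov{\kappa'}$ is defined over $\ov k$. Such a subgroup is the product of an \'etale group, a connected multiplicative group and a local-local group. The first two are defined over $\ov k$, being determined by subgroups or quotients of constant groups. The third is trivial in case i). In case iii) it lies in the local-local part of $B_0[p^\infty]$, which is a formal group of dimension $\leq1$. It is therefore the kernel of a power of Frobenius, and the claim follows.

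Thus $B_{\ov{\kappa'}}$ is defined over $\ov k$. So are its polarization and level structure, by the rigidity of homomorphisms and of torsion points. Hence $c$ is closed. \end{proof}

5.4. \emph{Proof of} (5.1), (5.2).

One implication of (5.1) is (3.2)~a). Let $f$ be non-uniruled. Let $x$ be a closed point of $X$ and $\ell$ a prime invertible at $x$. Near $x$, the covers defined by the $A[\ell^n]$ are \'etale in codimension one by (4.1), hence \'etale by purity. The point $f(x)$ is closed. So by (5.3), $A_F$ extends over the strict localization at $x$, and then over an \'etale neighborhood of $x$. These neighborhoods cover $X$, and the extensions glue by (F1). Now apply (4.2).

In (5.2), the assertions on the cokernel and on the fiber follow from (5.1) and (3.2). In particular the geometric fibers of $f$ contain no rational curves. By the lemma of Murre and Chow \cite[2.1]{Z}, every $S$-rational map from a regular space to $X$ is then a morphism. This applies to the action map $N\times_SX\dashrightarrow X$, where $N$ is the N\'eron model. \hfill$\square$

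{\bf Remark 5.5.} --- In the tame case the cokernel commutes with every base change \cite[4.10]{Z}. That would force $H^0(X_s,\cO)=k(s)$, since all functions on $X_s$ are invariant. It therefore fails for wild elliptic fibers of type ${}_mI_0$ \cite{KU}, and flatness of the base change cannot be omitted in (5.2).

{\bf Remark 5.6.} --- Purity cannot be omitted in (5.1). Let $B$ be a complex abelian surface, and let $X$ be the quotient of $B\times\Spec\mathbf C[[t]]$ by $(b,t)\mapsto(-b,-t)$. It is non-uniruled over $\mathbf C[[t^2]]$ and has a section. But $A$ has bad reduction, so $A_F$ does not extend over $X$. The same reasoning applies to the blow-up of the sixteen singular points, which is regular and of total multiplicity one. This shows that \cite[4.9]{Z}, where only one component is assumed non-uniruled, needs a further hypothesis.

\medskip
6. \emph{Arbitrary normal singularities.}

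Let $\ell$ be a prime invertible on $S$; one exists locally on $S$. Put $L=K(A[\ell^2])$. Let $X'$ be the normalization of $X$ in $FL$, and let $f':X'\to S'$ be the Stein factorization of $X'\to S$. Then $f'$ is an abelian fibration, and $X$ is the quotient of $X'$ by $\mathrm{Gal}(L/K)$.

{\bf Theorem 6.1.} --- \emph{Assume that $X$ is a scheme and that $f$ is non-uniruled, or only homogeneous in codimension one.}

\emph{a) $A$ has potentially good reduction at every discrete valuation of $K$ centered on $S$. Every good reduction of $A$ at a point $s$ admits, after extension of scalars, a finite morphism to $X_s$.}

\emph{b) $X'\to X$ is \'etale in codimension one, and $T_\ell A$ is unramified at every point of $X'$.}

\emph{c) If the closed points of $S$ are rigid, then $f'$ is almost non-degenerate. In that case $f$ is almost non-degenerate if and only if $X'\to X$ is \'etale.}

\emph{d) If $S$ is excellent, there is a proper birational morphism $S''\to S'$ such that the normalization $X''$ of the main component of $X\times_SS''$ is almost non-degenerate over $S''$.}

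6.2. \emph{Proof of} (6.1) a), b).

The first assertion of b) is contained in (4.1). For the rest we may assume $S=\Spec R$. Let $\ov X$ be the normalization of $X$ in $\ov F$, and $\Gamma=A[\ell^\infty](\ov K)$. For $a\in\Gamma$, translation by $a$ is a birational automorphism $t_a$ of $\ov X$. The main point is that it is biregular.

--- \emph{Translates of an affine open }:

Let $W\subset X$ be a non-empty affine open and $\ov W$ its inverse image in $\ov X$. The complement of $W_{\ov K}$ in $X_{\ov K}$ is the support of an ample divisor $D$. By normality, $\cO(\ov W)$ consists of the functions in $\ov F$ which are regular on $X_{\ov K}-D$ and integral at all extensions of the $v_x$, for $x\in W$ vertical. These extensions are invariant under translation.

Let $a\in\Gamma$ have order $m$. By the theorem of the square there is $\varphi_a\in\ov F$ with divisor $m(t_a^*D-D)$ on $X_{\ov K}$. The product $\prod_{i=0}^{m-1}t_{ia}^*\varphi_a$ is constant, and we scale $\varphi_a$ so that it equals $1$. Then $\varphi_a$ is a unit for every $t_a$-invariant valuation. It follows that
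\[\varphi_a\in\cO(\ov W),\qquad\varphi_a^{-1}\in t_a^*\cO(\ov W),\qquad
\cO(\ov W)[\varphi_a^{-1}]=\bigl(t_a^*\cO(\ov W)\bigr)[\varphi_a].\tag{2}\]
Indeed, both of the last two rings consist of the functions which are regular outside $D\cup t_a^*D$ and integral at the valuations above.

Let $V\supset R$ be a valuation ring with algebraically closed fraction field $\Omega\supset\ov K$. Each $Q\in X_K(\Omega)$ extends to a $V$-point of $X$, and of $\ov X$. From (2) we get:

$(*)$ \emph{Let $Q\in W(V)$. Then $Q+a\in W(V)$ if and only if $\varphi_a(Q)\in V^\times$. In that case $t_a$ is defined at the specialization of $Q$ in $\ov X$.}

--- \emph{Potentially good reduction }:

Let $w$ be a discrete valuation of $K$ centered on $S$. Extend it to $\ov K$, with valuation ring $V$ and residue field $\kappa$, and identify $X_{\ov K}$ with $A_{\ov K}$. A real valuation $\eta$ of $\ov F$ over $V$ gives a point of $A$ with values in the completion of $\ov F$. So $\trop(\eta)$ is defined, and $\trop(\eta\circ t_a^*)=\trop(\eta)+\trop(a)$.

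Let $\Sigma_W$ be the set of valuations of $\ov F$ over $V$ which are non-negative on $\cO(W)$, and for which the residues of $\cO(W)$ generate an extension of $\kappa$ of transcendence degree $g$. Fix a finite set of generators of the $R$-algebra $\cO(W)$. Each element of $\Sigma_W$ extends the Gauss valuation of $\ov K(h_1,\dots,h_g)$, for some generators $h_1,\dots,h_g$ with independent residues. As $\ov F$ is finite over this field, $\Sigma_W$ is a finite set of real valuations.

Suppose that $Q$ and $Q+a$ both lie in $W(V)$. Let $R_a\subset\ov F$ be the $V$-algebra generated by $\cO(W)$ and $\varphi_a^{\pm1}$. By $(*)$, evaluation at $Q$ maps $R_a$ to $V$. So the closed fiber of $\Spec R_a$ is non-empty, and it has pure dimension $g$ (EGA IV 14.3.10). Choose a valuation $\eta$ of $\ov F$ centered at one of its generic points.

Since $\varphi_a$ is integral over $\cO(W)$, we have $\eta\in\Sigma_W$. By (2), $\eta$ is non-negative on $t_a^*\cO(W)$, and the residues of $\cO(W)$ are algebraic over the field generated by the residues of $t_a^*\cO(W)$. So $\eta\circ t_a^*\in\Sigma_W$ too. Hence $\trop(a)$ lies in the finite set of differences of elements of $\trop(\Sigma_W)$.

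Now cover $X$ by finitely many affine opens $W_i$, and fix $P\in X_K(\ov K)$. The sets $\{a\in\Gamma:P+a\in W_i(V)\}$ cover $\Gamma$, and we have just seen that each has finite image under $\trop$. By (F3), $A$ has potentially good reduction at $w$.

--- \emph{A good reduction maps finitely to the fiber }:

Let $V_0\supset R$ be any discrete valuation ring, and $\Omega\supset\ov K$ an algebraic closure of its fraction field. Let $V$ be a valuation ring of $\Omega$ over $V_0$, with residue field $\kappa$. By the previous step, $A_\Omega$ extends to an abelian scheme $\cA$ over $V$. Identify $X_\Omega$ with $A_\Omega$. We show that this identification extends to a morphism $\rho:\cA\to X$, and that $\rho_\kappa:\cA_\kappa\to X_\kappa$ is finite. As $V$ is a filtered union of discrete valuation rings, divisors on $\cA$ may be computed over one of these.

Let $W$ be an affine open and $Q\in W(V)$. Let $\cD$ be the closure of $D_\Omega$ in $\cA$, a relatively ample Cartier divisor. The function $\varphi_a$ is a unit at the generic point of $\cA_\kappa$, so its divisor on $\cA$ is $m(t_a^*\cD-\cD)$.

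Take any $a\in\Gamma$ such that $Q+a$ reduces to a point outside $\cD$. Then $\varphi_a^{-1}$ is an equation for $m\cD$ along $Q$. Since $\varphi_a(Q)\in V$, the point $Q$ also reduces outside $\cD$, and $\varphi_a(Q)$ is a unit. By $(*)$, $Q+a\in W(V)$.

The reductions of these points $Q+a$ are dense in $\cA_\kappa$. A function in $\cO(W)$ takes integral values at all of them, so it has no pole along $\cA_\kappa$. We obtain a morphism $\cA-\cD\to W$, and $W(V)=(\cA-\cD)(V)$.

Every point of $\cA(V)$ lies in some $W(V)$. So the opens $\cA-\cD$ cover $\cA_\kappa$, hence $\cA$, and $\rho$ exists. The inverse image of an affine open $W$ in $\cA_\kappa$ is either empty or the affine scheme $\cA_\kappa-\cD_\kappa$. Thus $\rho_\kappa$ is affine and proper, hence finite. This proves a).

--- \emph{The group $\Gamma$ acts on $\ov X$ }:

Let $\ov x$ be a non-generic point of $\ov X$. It is the specialization of a point $Q$ as in the previous step: take for $V_0$ a discrete valuation ring of $F$ centered at the image of $\ov x$, and for $V$ an extension centered at $\ov x$.

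Given $a\in\Gamma$, choose affine opens with $Q\in W(V)$ and $Q+a\in W'(V)$, and let $\cD,\cD'$ be the corresponding divisors. Choose $b\in\Gamma$ such that $Q+b$ reduces outside $\cD\cup\cD'$. Then $Q+b\in W(V)\cap W'(V)$. Applying $(*)$ twice, we see that $t_a=t_{a-b}t_b$ is defined at $\ov x$.

--- \emph{The local monodromy is finite }:

View $\ov x$ as a $\kappa$-point, and let $I\subset\mathrm{Aut}(\ov F/F)=\mathrm{Aut}(\ov K/K)$ be its inertia group. For $\sigma\in I$ we have $\sigma(t_a\ov x)=t_{\sigma a}\ov x$. So $t_a\ov x$ and $t_{\sigma a}\ov x$ have the same image in $X(\kappa)$. This says that the reductions of $Q+a$ and $Q+\sigma a$ lie in the same fiber of $\rho_\kappa$.

These fibers have bounded cardinality, and reduction is injective on $\Gamma$. So the orbits of $I$ on $\Gamma$, and hence on $T_\ell A$, have bounded cardinality. Thus $I$ acts on $T_\ell A$ through a finite group. The subgroup of $I$ fixing $L$ then acts trivially, which proves b). \hfill$\square$

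6.3. \emph{Proof of} (6.1) c), d).

The fibration $f'$ is homogeneous in codimension one. In c), the closed points of $S'$ are rigid. By b) and (5.3), $A$ extends over the strict localizations of $X'$ at closed points, and hence over $X'$ as in (5.4). So $f'$ is almost non-degenerate by (4.2). If $X'\to X$ is \'etale, the same argument applies to $X$. Conversely, if $\cB$ exists over $X$, then $\cB[\ell^2]$ is finite \'etale, and so is $X'\to X$.

For d), let $M$ be the moduli scheme used in (5.3). Let $S''$ be the normalization of the closure in $S'\times M$ of the $L$-point defined by $A$. It is proper over $S'$ by a) and (F2). As $A_L$ extends over $S''$, it suffices by (4.2) to show that every vertical point $x''$ of $X''$ is homogeneous.

Let $\ov v$ be an extension of $v_{x''}$ to $\ov F$. Let $V$ be the valuation ring it induces on $\ov K$, with residue field $\kappa$, and let $\rho:\cA\to X$ be as in (6.2). Let $x$ be the image of $x''$ in $X$. Since $X''$ is finite over $X\times_SS''$, the subfield of $k(\ov v)$ generated by $\kappa$ and $k(x)$ has transcendence degree $g$ over $\kappa$. The center of $\ov v$ on $\cA$ maps to $x$, so its residue field contains this subfield. The center is therefore the generic point of $\cA_\kappa$, and $\ov v$ is homogeneous. \hfill$\square$

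\medskip
7. \emph{Counterexamples in positive and mixed characteristic.}

Let $k$ be an algebraically closed field of characteristic $p>0$.

{\bf Theorem 7.1.} --- \emph{a) Let $B$ be an abelian variety over $k$, of dimension $g$ and $p$-rank $\leq g-2$. There is a flat projective abelian fibration $f:X\to\mathbf A^2_k$, with $X$ smooth over $k$, such that }:

\emph{1) outside the origin, $X$ is a torsor under an abelian scheme;}

\emph{2) the reduced fiber at the origin is an abelian variety isogenous to $B$;}

\emph{3) $f$ is not almost non-degenerate.}

\emph{b) Over the regular local ring $W(k)[[u,v]]/(p-u^pv^p)$ there is a flat projective abelian fibration, with regular total space, which satisfies 1) and 3) and whose reduced closed fiber is an abelian variety.}

These fibrations are non-uniruled; indeed no geometric fiber contains a rational curve. They satisfy every hypothesis of \cite[5.10]{Z} except the one on the characteristic.

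{\bf Corollary 7.2.} --- \emph{For an abelian variety $B$ of dimension $g$ over $k$, the following are equivalent }:

\emph{i) The $p$-rank of $B$ is at least $g-1$.}

\emph{ii) Over a local base with residue field $k$, every non-uniruled abelian fibration of relative dimension $g$, whose total space is a regular scheme and whose reduced closed fiber is an abelian variety isogenous to $B$, is almost non-degenerate.}

{\bf Lemma 7.3.} --- \emph{Let $S$ be a regular integral affine scheme of dimension two, $s$ a point of codimension two and $S^\circ=S-\{s\}$. Let $H$ be a finite flat subgroup of an abelian $S$-scheme $\cC$. Let $\chi:H\to G$ be a homomorphism to a finite flat commutative group of order $p$, which is faithfully flat over $S^\circ$ and trivial at $s$. Let $P\to S$ be a $G$-torsor with $P$ regular and $P_s\simeq\Spec k(s)[z]/(z^p)$.}

\emph{Then the quotient $X=(\cC\times_SP)/H$ by the diagonal action is regular, and is a flat projective abelian fibration over $S$. It is a torsor under an abelian scheme over $S^\circ$, its reduced fiber at $s$ is $\cC_s/H_s$, and it is not almost non-degenerate.}

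\begin{proof} The scheme $P$ is connected, since $P_s$ is a single point. The action of $H$ is free, so $\cC\times_SP\to X$ is faithfully flat. Hence $X$ is regular and integral. The projection $X\to\cC/H$ is finite flat, because its pull-back to $\cC$ is $\cC\times_SP\to\cC$. So $X$ is flat and projective over $S$. As $\chi_s$ is trivial, $X_s=(\cC_s/H_s)\times P_s$.

Over $S^\circ$ the kernel $N$ of $\chi$ is finite flat, and $G=H/N$ is a subgroup of the abelian scheme $\cA=\cC/N$. There $X=(\cA\times P)/G$ is an $\cA$-torsor.

Suppose that the generic fiber $A$ of $\cA$ extends to an abelian algebraic space $\cB$ over $X$. Pull $\cB$ back along the morphism $P\to X$ given by the zero section of $\cC$. By (F1), the isogeny $\cC_K\to A$ extends to a homomorphism $\cC_P\to\cB_P$. This is an isogeny, since an isogeny in the opposite direction extends as well.

Its kernel $N'$ is finite flat, so it is the closure of its generic fiber. Hence $N'\subset H_P$, and $\chi$ induces $H_P/N'\to G_P$. This is a morphism of finite locally free $P$-schemes of degree $p$, and it is an isomorphism outside the point $P_s$ of codimension two. Its determinant is therefore a unit, and it is an isomorphism everywhere. This contradicts the triviality of $\chi_s$. \end{proof}

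7.4. \emph{Proof of} (7.1), (7.2).

--- \emph{Characteristic $p$ }:

The local-local part of $B[p^\infty]$ has dimension $\geq2$. It is not simple up to isogeny: otherwise it would have slope $1/2$ by symmetry, and so dimension one. After replacing $B$ by an isogenous variety, we may assume that this part is a product of two non-zero factors. Each factor contains $\alpha_p$, so $B$ contains $\alpha_p^2$. Apply (7.3) to $S=\Spec k[u,v]$, its origin, $\cC=B\times S$ and
\[H=\alpha_p^2,\qquad G=\alpha_p,\qquad\chi(\alpha,\beta)=u\alpha+v\beta,\qquad P:\ z^p=v.\]
Here $P=\Spec k[u,z]$ is regular. The regular $k$-scheme $X$ is smooth, as $k$ is perfect.

--- \emph{Mixed characteristic }:

Let $R=W(k)[[u,v]]/(p-u^pv^p)$, whose maximal ideal is $(u,v)$. For $\lambda=u$ or $v$, the polynomial $\lambda^{-p}((1+\lambda z)^p-1)$ is monic with coefficients in $R$. Its zero scheme $G_\lambda$ is a finite flat group for the law $z+z'+\lambda zz'$. The homomorphism $G_\lambda\to\mu_p$, $z\mapsto1+\lambda z$, is an isomorphism where $\lambda\neq0$ and is trivial where $\lambda=0$. Take
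\[H=G_u\times G_v,\qquad G=\mu_p,\qquad\chi(\alpha,\beta)=(1+u\alpha)(1+v\beta),\]
and let $P$ be the $\mu_p$-torsor $(1+z)^p=1+v$. It is local of dimension two, and $v$ lies in the square of its maximal ideal $(u,v,z)$. So $P$ is regular. By a theorem of Raynaud \cite[3.1.1]{BBM}, a finite locally free commutative group over a local scheme embeds in an abelian scheme. Thus (7.3) applies.

--- \emph{The corollary }:

Assume i), and consider a fibration as in ii). By (6.1)~a), every good reduction at the closed point is geometrically isogenous to $B$. So that point is rigid, and (5.1) applies. If i) fails, apply (7.3) to the data above, localized at the origin of $\mathbf A^2_k$. \hfill$\square$

7.5. \emph{Questions }:

In (7.3) the abelian scheme $\cC$ acts on $X$ with finite stabilizers. This gives a groupoid as in \cite[3.1]{Z}, but it does not extend that of $X_K$, because the generic stabilizer is non-trivial. If $f$ is non-uniruled and $X$ is regular, does some abelian variety isogenous to $A$ always extend, \'etale locally on $X$?

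Our proof of (6.1) uses affine open subsets of $X$. Does the theorem hold for algebraic spaces?

\end{document}
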